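# A SHORT PROOF OF THE HSING–ROOTZÉN THEOREM ON LONGEST EDGES

Claude

*Autonomous unpublished manuscript*

Hsing and Rootzén proved that the longest edges of the minimal spanning tree and the nearest neighbor graph are asymptotically Gumbel for a large class of planar densities with unbounded support. This paper gives a short proof which covers both graphs and all admissible sample sizes at once. The sample is divided into a connected bulk and a sparse fringe, and the limit is obtained by conditioning on the bulk. Several of the original assumptions turn out to be unnecessary.

**1. Introduction.** The minimal spanning tree (MST) of a finite set in $\mathbb R^2$ is the tree on that set with the least total Euclidean length. The nearest neighbor graph (NNG) joins every point of the set to the closest other point. Let $X_1,X_2,\dots$ be i.i.d., and let $N_n$ be positive integer-valued with $N_n/n\xrightarrow{p}1$. We study the lengths $M_{\rm MST}$ and $M_{\rm NNG}$ of the longest edges of the two graphs on $X_1,\dots,X_{N_n}$.

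Penrose (1997, 1998) obtained Gumbel limits for uniform and standard normal points by the Chen–Stein method. Hsing and Rootzén (2005, Theorems 4 and 5) treated general densities $e^{-U}$ with convex level curves. Later results, also based on Poisson approximation for isolated points, cover the NNG for certain radial densities [Gupta and Iyer (2010)] and both graphs for compactly supported densities [Penrose and Yang (2024)]. We know of no second proof of the Hsing–Rootzén theorem.

The original proof has three probabilistic stages: a Poisson limit by spatial blocking, a passage from Poisson to general sample sizes, and a comparison of the MST with the NNG. Each stage has its own integral conditions, which are checked in coordinates that follow the gradient flow of $U$.

The proof below rests on the observation that an endpoint of a long edge lies at a much lower density than its potential neighbors. A level curve can therefore be drawn between them. The points inside the curve are connected, by a union bound. Those outside are too sparse to help one another, so it only matters whether they are within reach of the inside. For a Poisson sample, the number out of reach is exactly Poisson given the inside. What remains is one integral and a one-line variance bound. The integral is computed along straight normals to a single level curve.

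Several ingredients are borrowed. Counting the points of one Poisson process in the set left vacant by another is the strategy of Higgs, Penrose and Yang (2024) for a two-sample coverage problem in a bounded domain; they also integrate in normal coordinates. Enclosing a sample between two Poisson processes, and proving connectivity through occupied squares, are standard devices; see Penrose (2003) and, for grids with unbounded support, de Kergorlay (2021). The asymptotic mass of a disc and the substitution in Lemma 4 follow Penrose (1998) and Hsing and Rootzén (2005). The new step is the division into bulk and fringe, which lets these tools replace all three stages. No result of the papers just named is assumed.

Section 2 contains the probabilistic argument and Section 3 the coordinates. The theorem is stated in Section 4. Two lemmas are proved in Section 5, and Section 6 completes the proof.

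**2. Fundamentals.** Write $S(x;s)$ for the closed disc with center $x$ and radius $s$. Let $G_s$ be the graph which joins sample points at distance at most $s$. Then

$$
G_s\text{ connected}\ \Longrightarrow\ M_{\rm MST}\le s\ \Longrightarrow\ M_{\rm NNG}\le s\ \Longrightarrow\ G_s\text{ has no isolated vertex}.\tag{1}
$$

The first implication holds because a longer tree edge could be exchanged for an edge of $G_s$; the others are clear. We also use Mecke's formula [Last and Penrose (2018), Chapter 4]: if $\mathcal P$ is a Poisson process with intensity function $\phi$ and $h\ge0$ is measurable, then

$$
E\sum_{x\in\mathcal P}h(x,\mathcal P\setminus\{x\})=\int Eh(x,\mathcal P)\,\phi(x)\,dx .
$$

In this section the density of the $X_i$ may depend on $n$. We write it as $\phi/n$ and put $\Phi(B)=\int_B\phi$. Dependence on $n$ is mostly suppressed, and "with high probability" means with probability tending to 1. The set $A$ below is the fringe.

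THEOREM 1. *Let $s=s_n\to\infty$ and $\tau\in(0,\infty)$. Suppose there are bounded connected sets $K=K_n$ and Borel sets $A=A_n$ such that:*

(a) *every point outside $A$ is within distance $s-2$ of $K$;*

(b) $\sum_Qe^{-\Phi(Q)/2}\to0$, *where $Q$ runs over the closed unit lattice squares which meet $K$;*

(c) $\alpha:=s^2\sup_A\phi\to0$;

(d) $\int_Ae^{-\theta_n\Phi(S(x;s))}\phi(x)\,dx\to\tau$ *for every sequence $\theta_n\to1$.*

*Then $P(M_{\rm NNG}\le s)$ and $P(M_{\rm MST}\le s)$ both tend to $e^{-\tau}$.*

PROOF. Let $\varepsilon=\varepsilon_n\to0$ so slowly that $\varepsilon\sqrt n\to\infty$ and $P(|N_n-n|>\varepsilon n/2)\to0$. Take Poisson variables $N^-$ and $N^+-N^-$ with means $(1-\varepsilon)n$ and $2\varepsilon n$, independent of each other and of the $X_i$. Then $\mathcal P^\pm=\{X_i:i\le N^\pm\}$ are Poisson processes with intensities $(1\pm\varepsilon)\phi$, and $\mathcal P^+\setminus\mathcal P^-$ is independent of $\mathcal P^-$. Put $\mathcal X=\{X_i:i\le N_n\}$. By Chebyshev's inequality and (b), with high probability

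$$
\mathcal P^-\subset\mathcal X\subset\mathcal P^+\quad\text{and every square in (b) contains a point of }\mathcal P^-.\tag{2}
$$

Let $\mathcal V$ be the set of $x\in A$ for which $S(x;s)$ contains no point of $\mathcal P^-\setminus A$, and let $V=\Phi(\mathcal V)$. Since $\Phi(S(x;s)\cap A)\le\pi\alpha$, conditions (c) and (d) give

$$
EV=\int_Ae^{-(1-\varepsilon)\Phi(S(x;s)\setminus A)}\phi(x)\,dx\to\tau .
$$

The events $\{x\in\mathcal V\}$ and $\{x'\in\mathcal V\}$ are independent when $|x-x'|>2s$. Hence

$$
\operatorname{Var}V\le\int_AP(x\in\mathcal V)\,\Phi(S(x;2s)\cap A)\,\phi(x)\,dx\le4\pi\alpha\,EV\to0,
$$

and $V\xrightarrow{p}\tau$. Let $Z$ be the number of points of $\mathcal P^+$ in $\mathcal V$. As $\mathcal P^+\cap A$ is independent of $\mathcal P^-\setminus A$, the conditional law of $Z$ given $\mathcal P^-\setminus A$ is Poisson with mean $(1+\varepsilon)V$. Thus

$$
EZ\to\tau\qquad\text{and}\qquad P(Z=0)=Ee^{-(1+\varepsilon)V}\to e^{-\tau}.\tag{3}
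$$

Let $W$ count the points of $\mathcal P^-\cap A$ which have no other point of $\mathcal P^+$ within distance $s$. Each of them is counted by $Z$. By Mecke's formula and (d),

$$
EW=(1-\varepsilon)\int_Ae^{-(1+\varepsilon)\Phi(S(x;s))}\phi(x)\,dx\to\tau,
$$

so $P(W\ne Z)\le EZ-EW\to0$.

Now suppose that (2) holds and $W=Z$. Points in touching squares are at most $2\sqrt2<s$ apart, and $K$ is connected. Hence the sample points in the squares of (b) lie in one component of $G_s$. By (a), this component contains $\mathcal X\setminus A$. By the definition of $\mathcal V$, it then contains $\mathcal X\setminus\mathcal V$. So $G_s$ is connected if $Z=0$. If $Z>0$, then $W>0$ and $G_s$ has an isolated vertex. The theorem follows from (1) and (3). $\square$

**3. Rescaling and normal coordinates.** From now on the $X_i$ have a fixed distribution $F$ with density $e^{-U}$. As in Hsing and Rootzén (2005), $U$ is continuously differentiable and, for all large $u$, the set $\{U=u\}$ is a closed convex curve. Its length is denoted by $\lambda(u)$. The function $U-u$ has constant sign on either side of this curve, and $e^{-U}$ is integrable. So for large $u$ the set $\{U\le u\}$ is the compact convex region which the curve bounds. Put

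$$
L=\log n,\qquad \xi_n=\min_{U=L}|\nabla U|,\qquad\beta=2\log\xi_n .
$$

Assumption A3 below ensures that $\xi_n>0$ for large $n$.

We magnify the plane by the factor $\xi_n$. The points $\xi_nX_i$ have density $\phi/n$, where

$$
\phi=e^{-\psi},\qquad\psi(x)=U(x/\xi_n)-L+\beta .
$$

The curve $\{U=L\}$ becomes $\Gamma=\{\psi=\beta\}$, whose length we write as $|\Gamma|$. For $y\in\Gamma$ let

$$
g=g(y)=|\nabla\psi(y)|\ge1,\qquad\nu=\nu(y)=\nabla\psi(y)/g(y).
$$

Points near $\Gamma$ will be written as

$$
x=y+t\nu(y),\qquad y\in\Gamma,\tag{4}
$$

with $y$ parametrized by arc length $\ell$. If $\nu$ is Lipschitz in $\ell$, the Jacobian of (4) exists almost everywhere and differs from 1 by at most $|t|\,|d\nu/d\ell|$. The usual change of variables formula holds for injective Lipschitz maps [Evans and Gariepy (1992), Section 3.3], so we do not need the second derivatives of $U$ to be continuous.

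**4. Main result.** The assumptions keep the labels they have in Hsing and Rootzén (2005).

ASSUMPTION A2. For some constant $C$ and all large $u$, $\max_{U=u}|\nabla U|\le C\min_{U=u}|\nabla U|$.

ASSUMPTION A3. For some $\rho>0$ and all large $u$, the numbers $\lambda(u)$ and $\min_{U=u}|\nabla U|$ lie in $[u^{-\rho},u^\rho]$.

ASSUMPTION A4. As $U(x)\to\infty$, the second partial derivatives of $U$ at $x$ are $o\big(|\nabla U(x)|^2/(\log U(x))^2\big)$.

ASSUMPTION A5(a). There are constants $c_1,c_2>0$ and a sequence $\eta_n\to\infty$, with $\eta_n=O(\log\log n)$, for which the following holds. Put

$$
\mu_n=\frac{\eta_n-c_1\log\eta_n-\log(\sqrt{2\pi}/c_2)}{\xi_n},\qquad\sigma_n=\frac1{\xi_n}.
$$

Then for each $\tau>0$, with $r_n=\mu_n-\sigma_n\log\tau$,

$$
e^{-\eta_n}\eta_n^{c_1-1/2}\int_{\{U=\log n\}}e^{-(|\nabla U|-\xi_n)r_n}\,(\xi_n|\nabla U|)^{1/2}\,d\ell\to c_2 .
$$

THEOREM 2. *Suppose that Assumptions A2, A3, A4 and A5(a) hold and that $N_n/n\xrightarrow{p}1$. Then, for both $M=M_{\rm NNG}$ and $M=M_{\rm MST}$,*

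$$
P\big((M-\mu_n)/\sigma_n\le x\big)\to\exp(-e^{-x}),\qquad x\in\mathbb R .
$$

This contains Theorems 4 and 5 of Hsing and Rootzén (2005), with the same normalizing constants. Four of their hypotheses are not needed:

- A1, on the variation of the normal along a level curve;
- A5(b), on the contribution of short arcs to the integral above;
- A6, on the angle between $x$ and $\nabla U(x)$, which they impose for the MST;
- the independence of $N_n$ and the $X_i$.

**5. Technical lemmas.** Fix $\tau>0$ and let $n$ be large. Define

$$
s=\xi_nr_n\sim\eta_n,\qquad H=2s+2\rho\log L,\qquad T=\{x:\operatorname{dist}(x,\Gamma)\le H\}.
$$

Assumptions A2, A3 and A5(a) give

$$
1\le g\le C,\qquad|\beta|\le H-2s,\qquad s\to\infty,\qquad H=O(\log L).\tag{5}
$$

After magnification, the integral in A5(a) equals $e^s\int_\Gamma g^{1/2}e^{-gs}\,d\ell$. Since $e^s=c_2e^{\eta_n}\eta_n^{-c_1}/(\tau\sqrt{2\pi})$, that assumption says

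$$
\int_\Gamma\Big(\frac g{2\pi s}\Big)^{1/2}e^{-gs}\,d\ell\to\tau .\tag{6}
$$

The first lemma shows that $\psi$ is almost linear on the scale $H$. The second evaluates the integral in Theorem 1. All error terms are uniform in the points involved.

LEMMA 3. (i) *For $y\in\Gamma$ and $z\in S(y;2H)$,*

$$
|\nabla\psi(z)|\le2C\qquad\text{and}\qquad\psi(z)=\beta+g(y)\langle\nu(y),z-y\rangle+o(1).
$$

(ii) *The map* (4) *is a Lipschitz bijection from $\Gamma\times[-H,H]$ onto $T$, with Jacobian $1+o(1)$.*

(iii) $\{|\psi|\le s\}\subset\{|\psi-\beta|\le H-s\}\subset T$.

PROOF. (i) Let $R$ be the largest number in $[0,2H]$ such that $|\nabla\psi|\le2C$ on $S(y;R)$. On this disc $U(z/\xi_n)\ge L-4CH\ge L/2$. Magnification does not change the ratio of a second derivative to the squared gradient. So by A4 the second derivatives of $\psi$ are $o((\log L)^{-2})$ on the disc. By (5), $\nabla\psi$ is therefore $\delta$-Lipschitz there, for some $\delta=o(H^{-2})$ which does not depend on $y$.

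It follows that $|\nabla\psi|\le C+2H\delta<2C$ on $S(y;R)$, and maximality forces $R=2H$. Taylor's formula now gives

$$
|\psi(z)-\beta-g(y)\langle\nu(y),z-y\rangle|\le\tfrac12\delta|z-y|^2=o(1),\qquad z\in S(y;2H).\tag{7}
$$

(ii) Each $x\in T$ has the form (4), with $y$ a nearest point of $\Gamma$ and $|t|=\operatorname{dist}(x,\Gamma)$. For injectivity, suppose that $y+t\nu(y)=y'+t'\nu(y')$ with $|t'|\le|t|\le H$. Then $|y'-y|\le2H$, and (7) with $z=y'$ yields $|\langle\nu(y),y'-y\rangle|\le\frac12\delta|y'-y|^2$. Hence

$$
t^2\ge t'^2=|y'-y-t\nu(y)|^2\ge t^2+(1-H\delta)|y'-y|^2 ,
$$

so $y'=y$ and $t'=t$. Finally, $\nu$ is $\delta$-Lipschitz in $\ell$ because $g\ge1$. The Jacobian is thus $1+O(H\delta)$.

(iii) The first inclusion follows from (5). By (i), $\pm(\psi-\beta)>H-s$ at the points $y\pm H\nu(y)$, and every boundary point of $T$ is of this form. Hence, if $|v-\beta|\le H-s$, the level curve $\{\psi=v\}$ meets $T$ but not its boundary. Being connected, it lies in $T$. $\square$

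LEMMA 4. *Let $A=\{\psi>s/4\}$. If $\theta_n\to1$, then*

$$
\int_Ae^{-\theta_n\Phi(S(x;s))}\phi(x)\,dx\to\tau .
$$

PROOF. We first discard $A\setminus T$. For large $v$, the area of $\{U\le v\}$ is at most $\lambda(v)^2\le v^{2\rho}$. Therefore

$$
F(U>u)=\int_u^\infty e^{-v}\operatorname{area}\{u<U\le v\}\,dv=O(u^{2\rho}e^{-u}).
$$

On $A$ we have $\psi-\beta>-(H-s)$ by (5). So Lemma 3(iii) gives $\psi-\beta>H-s$ on $A\setminus T$, and

$$
\Phi(A\setminus T)\le nF(U>L+H-s)=O(L^{2\rho}e^{s-H})=O(e^{-s})\to0 .
$$

Next let $x=y+t\nu(y)$ with $|t|\le H$. As $S(x;s)\subset S(y;2H)$, Lemma 3(i) gives

$$
\phi(x)\sim e^{-\beta-gt},\qquad\Phi(S(x;s))\sim w:=Je^{-\beta-gt},\qquad\text{where }J=\int_{|z|\le s}e^{-gz_1}\,dz .
$$

Integrating out $z_2$ and putting $v=g(z_1+s)$, we find

$$
J=2\sqrt{2s}\,g^{-3/2}e^{gs}\int_0^{2gs}\Big(v-\frac{v^2}{2gs}\Big)^{1/2}e^{-v}\,dv\sim\sqrt{2\pi s}\,g^{-3/2}e^{gs},\tag{8}
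$$

since the last integral increases to $\sqrt\pi/2$ as $gs\to\infty$.

Use Lemma 3(ii), and on each normal replace the variable $t$ by $w$. Since $e^{-\beta-gt}\,|dt|=|dw|/(gJ)$,

$$
\int_{A\cap T}e^{-\theta_n\Phi(S(x;s))}\phi(x)\,dx\sim\int_\Gamma\frac1{gJ}\int_{I(y)}e^{-(1+o(1))w}\,dw\,d\ell ,\tag{9}
$$

where $I(y)\subset(0,\infty)$ is the set of values of $w$ on the part of the normal segment which lies in $A$.

As $t$ runs through $[-H,H]$, (5) shows that $\beta+gt$ takes every value in $[s/2,(g+1)s]$. The corresponding points lie in $A$ by Lemma 3(i). Hence

$$
I(y)\supset[Je^{-(g+1)s},\,Je^{-s/2}].
$$

By (8), these endpoints tend uniformly to $0$ and $\infty$. So the inner integral in (9) tends uniformly to 1. Finally, $\int_\Gamma(gJ)^{-1}d\ell\to\tau$ by (8) and (6). $\square$

**6. Proof of Theorem 2.** We apply Theorem 1 to the points $\xi_nX_i$, with

$$
K=\{\psi\le-s/4\},\qquad A=\{\psi>s/4\}.
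$$

The set $K$ is nonempty, compact and convex. Condition (c) holds because $s^2e^{-s/4}\to0$, and (d) is Lemma 4.

For (a), let $x\notin A\cup K$. Then $|\psi(x)|\le s/4$, so by Lemma 3 we can write $x=y+t\nu(y)$ with $|t|\le H$, and

$$
\psi\big(x-\tfrac23s\,\nu(y)\big)=\psi(x)-\tfrac23gs+o(1)\le-s/4 .
$$

Thus $x$ is within distance $2s/3\le s-2$ of $K$.

For (b), Lemma 3 gives $|\nabla\psi|\le2C$ on $\{|\psi|\le s\}$. A segment from $K$ to a point with $\psi>-s/5$ therefore has length at least $s/(40C)>\sqrt2$. So every unit square $Q$ which meets $K$ has $\Phi(Q)\ge e^{s/5}$.

It remains to count these squares. Since $1\le g\le C$, (6) implies $|\Gamma|=O(\sqrt s\,e^{Cs})$. The region $D=\{\psi\le\beta\}$ bounded by $\Gamma$ has diameter at most $|\Gamma|$. It contains $y$ and $y-H\nu(y)$ for $y\in\Gamma$, so $H\le|\Gamma|$. On $K\setminus D$ we have $0<\psi-\beta\le|\beta|\le H-s$, so $K\subset D\cup T$. Hence $K$ has diameter at most $3|\Gamma|$ and meets at most $e^{O(s)}$ squares. Consequently

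$$
\sum_Qe^{-\Phi(Q)/2}\le\exp\big(O(s)-\tfrac12e^{s/5}\big)\to0 .
$$

Theorem 1 now gives $P(M\le r_n)=P(\xi_nM\le s)\to e^{-\tau}$ for both graphs. Take $\tau=e^{-x}$, so that $r_n=\mu_n+\sigma_nx$. $\square$
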